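\documentclass[a4paper,11pt]{article}

\usepackage{palatino}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem*{runex}{Running Example}

\newcommand{\IG}{\textsf{\upshape IG}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ol}{\overline}

\title{A short proof that the maximal subgroups of the free idempotent generated semigroup over $T_n$ are symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be the set of idempotents of the full transformation monoid $T_n$. Gray and Ru\v{s}kuc proved that, in the free idempotent generated semigroup over $E$, the maximal subgroup at an idempotent of rank $r\leq n-2$ is the symmetric group $S_r$. We give a short proof directly from the defining relations of the semigroup. It follows the image points of the idempotent as a word acts on them, and uses no group presentations.
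\end{abstract}

\section{Introduction and statement of the Main Theorem}
\label{sec_intro}

Let $S$ be a semigroup and $E$ its set of idempotents. If $f,g\in E$ and one of the products $fg$, $gf$ equals $f$ or $g$, then both products are idempotent. Keeping only such products gives the \emph{free idempotent generated semigroup}
\begin{equation}
\label{eq_IG}
\IG(E)=\bigl\langle\, \ol{f}\ (f\in E) \bigm| \ol{f}\,\ol{g}=\ol{fg}\ \ (\{f,g\}\cap\{fg,gf\}\neq\emptyset)\,\bigr\rangle ,
\end{equation}
which goes back to Nambooripad \cite{nambooripad}. For $e\in E$, write $H_e$ for the maximal subgroup of $\IG(E)$ containing $\ol{e}$. It is the group of units of the monoid $\ol{e}\,\IG(E)\,\ol{e}$.

Brittenham, Margolis and Meakin \cite{bmm09} described the groups $H_e$ as fundamental groups of $2$-complexes, and published the first example that is not free. Gray and Ru\v{s}kuc \cite{gr_all} gave a general presentation for $H_e$ and showed that every group occurs. In \cite{gr} they went on to determine $H_e$ for the full transformation monoid, and it is this result that we reprove.

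\begin{thm}[Gray and Ru\v{s}kuc \cite{gr}]
Let $E$ be the set of idempotents of $T_n$, and let $e\in E$ have rank $r$, where $1\leq r\leq n-2$. Then the maximal subgroup $H_e$ of $\IG(E)$ is isomorphic to $S_r$.
\end{thm}

We know of two earlier proofs. The original one specialises the presentation from \cite{gr_all} and reduces it to the Coxeter presentation of $S_r$, through a series of inductions on partitions, subsets and permutations. The second, due to Dolinka, Gould and Yang \cite{dgy}, covers the wreath products $G\wr T_n$. It starts from the same general presentation and ends with a known presentation of $G\wr S_r$. The theorem is also an ingredient in the recent computation for partition monoids \cite{egmr}.

The proof below needs neither a presentation of $H_e$ nor one of $S_r$, and it relies on no quoted result. We list the image of $e$ as an ordered $r$-tuple and apply the letters of a word to it one at a time. This traces a walk in a graph. The element of $\IG(E)$ represented by the word depends only on the homotopy class of the walk, and a short induction shows that the graph, with its triangles filled in, is simply connected.

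Several of the ideas have earlier sources. Computing $H_e$ by exhibiting a simply connected cover is the strategy of \cite{bmm10} for matrices of rank $1$, and Gould and Yang \cite{gy} treated rank $1$ in $G\wr T_n$ by direct calculation. Lemma~\ref{product} is a variant of the observation in \cite[Section 2]{gr} that rectangular bands in $T_n$ are singular, and uses the same kind of auxiliary idempotent. Lemma~\ref{value} adapts FitzGerald's method \cite{fitzgerald} of rewriting a product of idempotents within one $\mathcal{D}$-class. Finally, our graph records which vertices share a cell in the deleted product of a simplex, also known as the colouring complex $\Hom(K_r,K_n)$. The connectivity of that complex is known from B\'ar\'any, Shlosman and Sz\H{u}cs \cite{bss} and Babson and Kozlov \cite{bk}. Section~\ref{sec_graph} is an elementary version of the low-dimensional case of their result, and follows the decomposition used in \cite{bk}. What we add is the direct passage from $\IG(E)$ to this graph.

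Section~\ref{sec_ingredients} sets up notation, and Section~\ref{sec_outline} reduces the theorem to three statements. These are proved in Sections~\ref{sec_words} and~\ref{sec_graph}.

\section{Ingredients of the proof}
\label{sec_ingredients}

\subsection{Mappings}

Mappings act on the right, so $fg$ means first $f$ and then $g$. From now on $E$ is the set of idempotents of $T_n$. A product without bars is taken in $T_n$, and a product of barred letters is taken in $\IG(E)$. The relations \eqref{eq_IG} hold in $T_n$, so $\IG(E)$ acts on $[1,n]=\{1,\dots,n\}$, with $\ol{f}$ acting as $f$.

\subsection{Arrangements}

An \emph{arrangement} is an injective map $a:[1,r]\to[1,n]$, which we write as a tuple $(a_1,\dots,a_r)$. For $g\in T_n$ the composite $ag$ is the tuple $(a_1g,\dots,a_rg)$. Two arrangements $a$ and $b$ are \emph{adjacent} if
\[
a_i\neq b_j \quad\text{whenever } i\neq j .
\]
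This defines an undirected graph $\Gamma(n,r)$ on the set of arrangements, with a loop at every vertex. Arrangements that differ in only one coordinate are adjacent.

\begin{lemma}
\label{adjacent}
Let $a,b,c$ be arrangements, not necessarily distinct.
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=*]
\item
If $ag=b$ for some $g\in E$, then $a$ and $b$ are adjacent.
\item
If $a,b,c$ are pairwise adjacent, there is a map $p:[1,n]\to[1,r]$ with $ap=bp=cp=\id$.
\item
If $ap=bp=\id$, then $pb\in E$, $\im (pb)=\im b$ and $a(pb)=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a_i=b_j$, then $b_i=b_jg=a_jg^2=b_j$, so $i=j$.

(2) The sets $\{a_i,b_i,c_i\}$ are pairwise disjoint. Send the $i$th set to $i$, and all remaining points to $1$.

(3) We have $(pb)(pb)=p(bp)b=pb$ and $a(pb)=(ap)b=b$, and $p$ is onto.
\end{proof}

\subsection{Walks}

A \emph{walk} is a sequence $W=(v^0,\dots,v^m)$ of arrangements, with $m\geq1$, in which consecutive terms are adjacent. Two walks are \emph{homotopic}, written $W\simeq W'$, if they are linked by finitely many moves
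\begin{equation}
\label{eq_move}
(\dots,a,b,c,\dots)\longleftrightarrow(\dots,a,c,\dots)\qquad (a,b,c \text{ pairwise adjacent}).
\end{equation}
Here $a,b,c$ need not be distinct. A move does not change the first or last vertex.

A sequence $g_1,\dots,g_m$ of idempotents \emph{follows} $W$ if $v^{k-1}g_k=v^k$ for all $k\in[1,m]$. By Lemma~\ref{adjacent}(2) and (3), every walk is followed by some sequence.

\begin{runex}
Take $n=4$ and $r=2$, and let $e$ have image $\{1,2\}$. Let $g_1,g_2,g_3$ be the idempotents $1\mapsto3$, $2\mapsto1$ and $3\mapsto 2$, each fixing the other three points. The sequence $g_1,g_2,g_3,g_1,g_2,g_3$ follows the hexagon
\[
(1,2),\ (3,2),\ (3,1),\ (2,1),\ (2,3),\ (1,3),\ (1,2).
\]
In particular, $g_1g_2g_3$ transposes the two points of $\im e$.
\end{runex}

\section{Outline of the proof}
\label{sec_outline}

Fix $e$ as in the Main Theorem, and an arrangement $u$ with $\im u=\im e$. We shall prove the following.

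\begin{enumerate}[label=\textsf{(P\arabic*)}, leftmargin=*]
\item
\label{P1}
If $g_1,\dots,g_m$ follows a walk $W$ starting at $u$, then the element $\ol{e}\,\ol{g}_1\cdots\ol{g}_m$ depends only on the homotopy class of $W$. (Section~\ref{sec_words}.)
\item
\label{P2}
Any two vertices of $\Gamma(n,r)$ are joined by a walk. (Lemma~\ref{connected}.)
\item
\label{P3}
Any two walks with the same first vertex and the same last vertex are homotopic. (Lemma~\ref{simply}.)
\end{enumerate}

\begin{proof}[Deduction of the Main Theorem]
The monoid $M=\ol{e}\,\IG(E)\,\ol{e}$ acts on the set $\im e$, and its identity $\ol{e}$ acts trivially. We claim that each permutation $\sigma$ of $\im e$ is induced by exactly one element of $M$.

By \ref{P2} there is a walk from $u$ to $u\sigma$. If $g_1,\dots,g_m$ follows it, then $\ol{e}\,\ol{g}_1\cdots\ol{g}_m\,\ol{e}$ induces $\sigma$.

Now let $x$ be any element of $M$ inducing $\sigma$. As $x=\ol{e}x$, we can write $x=\ol{e}\,\ol{g}_1\cdots\ol{g}_m$ with $m\geq 1$. Put $v^0=u$ and $v^k=v^{k-1}g_k$. Since $v^m=u\sigma$ is injective, so is every $v^k$. By Lemma~\ref{adjacent}(1), these tuples form a walk from $u$ to $u\sigma$, which $g_1,\dots,g_m$ follows. By \ref{P3} and \ref{P1}, the element $x$ is determined by $\sigma$. This proves the claim.

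If $x$ and $y$ induce $\sigma$ and $\sigma^{-1}$, then $xy=yx=\ol{e}$ by uniqueness, so $x$ is a unit of $M$. Conversely, every unit induces a permutation. The action is therefore an isomorphism from $H_e$ onto the symmetric group on $\im e$.
\end{proof}

\section{Words that follow a walk}
\label{sec_words}

We begin by extending the defining relations to a larger set of products.

\begin{lemma}
\label{product}
If $f,g\in E$ and $fgf=f$, then $fg\in E$ and $\ol{f}\,\ol{g}=\ol{fg}$.
\end{lemma}

\begin{proof}
Both $fg$ and $h=gf$ are idempotent, and
\[
fh=f,\qquad gh=h .
\]
Let $t\in T_n$ agree with $g$ on $\im f$ and fix every other point. It fixes $\im g$ pointwise and sends every point that it moves into $\im g$, so $t\in E$. For $z\in\im f$ we have $ztg=zg^2=zg$ and $ztf=zgf=zfgf=zf$. Hence $tg=g$ and $tf=f$, and so
\[
th=h,\qquad tf=f .
\]
The four displayed equations show that \eqref{eq_IG} applies to the pairs $\{f,h\}$, $\{g,h\}$, $\{t,h\}$ and $\{t,f\}$. Also $hg=ht$ and $ft=fg$, because $\im h\subseteq\im f$ and $t$ agrees with $g$ on $\im f$. Therefore
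\[
\ol{f}\,\ol{g}
=\ol{f}\,\ol{h}\,\ol{g}
=\ol{f}\;\ol{hg}
=\ol{f}\;\ol{ht}
=\ol{f}\,\ol{h}\,\ol{t}
=\ol{f}\,\ol{t}
=\ol{ft}
=\ol{fg}. \qedhere
\]
\end{proof}

\begin{lemma}
\label{value}
Let $W=(v^0,\dots,v^m)$ be a walk with $v^0=u$. The element $\ol{e}\,\ol{g}_1\cdots\ol{g}_m$ is the same for all sequences $g_1,\dots,g_m$ that follow $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{adjacent} we can fix maps $p_k$ with $v^{k-1}p_k=v^kp_k=\id$, and define idempotents
\[
h_0=e,\qquad f_k=p_kv^{k-1},\qquad h_k=p_kv^k\qquad (k\in[1,m]).
\]
Both $h_{k-1}$ and $f_k$ have image $\im v^{k-1}$, so $h_{k-1}f_k=h_{k-1}$.

Let $g_1,\dots,g_m$ follow $W$. Then $f_kg_k=h_k$ and $f_kg_kf_k=p_k(v^kp_k)v^{k-1}=f_k$. By \eqref{eq_IG} and Lemma~\ref{product},
\[
\ol{h}_{k-1}\,\ol{g}_k=\ol{h}_{k-1}\,\ol{f}_k\,\ol{g}_k=\ol{h}_{k-1}\,\ol{h}_k .
\]
Applying this for $k=1,\dots,m$ in turn gives $\ol{e}\,\ol{g}_1\cdots\ol{g}_m=\ol{h}_0\ol{h}_1\cdots\ol{h}_m$. The right hand side does not depend on the $g_k$.
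\end{proof}

We call this element the \emph{value} of $W$. The next lemma gives \ref{P1}.

\begin{lemma}
\label{invariant}
Homotopic walks starting at $u$ have the same value.
\end{lemma}

\begin{proof}
Consider a move \eqref{eq_move}, and choose $p$ with $ap=bp=cp=\id$. By Lemma~\ref{value} we are free to follow $(a,b,c)$ by $pb,pc$, to follow $(a,c)$ by $pc$, and to use the same idempotents on all other steps of the two walks. Since $(pb)(pc)=pc$, the equation $\ol{pb}\;\ol{pc}=\ol{pc}$ is one of the relations \eqref{eq_IG}.
\end{proof}

\section{Walks with the same ends}
\label{sec_graph}

This section concerns only the graphs $\Gamma(n,r)$, and $n$ and $r$ are allowed to vary.

\begin{lemma}
\label{connected}
If $n\geq r+1$, then $\Gamma(n,r)$ is connected.
\end{lemma}

\begin{proof}
Let $a,b$ be arrangements with $a_i\neq b_i$. If $b_i$ occurs in $a$, say as $a_j$, then $a_j\neq b_j$, and we first change $a_j$ to a point outside $\im a$. Now change $a_i$ to $b_i$. Each change is a step along an edge, and the number of coordinates agreeing with $b$ has increased. Repeating this leads to $b$.
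\end{proof}

\begin{lemma}
\label{simply}
If $n\geq r+2$, then any two walks in $\Gamma(n,r)$ with the same first vertex and the same last vertex are homotopic.
\end{lemma}

\begin{proof}
We induct on $r$. For $r=1$ all vertices are adjacent, so every walk from $a$ to $b$ is homotopic to $(a,b)$.

Let $r\geq2$, and partition the vertices according to the position of the point $n$:
\[
V_0=\{a : n\notin\im a\},\qquad V_i=\{a : a_i=n\}\quad(i\in[1,r]).
\]
The graph induced on $V_0$ is $\Gamma(n-1,r)$, which is connected by Lemma~\ref{connected}. For $i\geq1$, deleting the $i$th coordinate identifies the graph induced on $V_i$ with $\Gamma(n-1,r-1)$, to which the inductive hypothesis applies. There are no edges between $V_i$ and $V_j$ for distinct $i,j\geq1$.

\medskip\noindent
\textit{Case 1: both walks lie in $V_0\cup V_i$, for some $i\geq1$.}
For $a\in V_0\cup V_i$, let $\hat a\in V_i$ be the result of setting the $i$th coordinate of $a$ to $n$. If $a,b\in V_0\cup V_i$ are adjacent, then $a,b,\hat a,\hat b$ are pairwise adjacent, because the sets $\{a_i,b_i,n\}$ and $\{a_j,b_j\}$ ($j\neq i$) are pairwise disjoint. It follows that every walk in $V_0\cup V_i$ satisfies
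\[
(v^0,\dots,v^m)\simeq(v^0,\hat v^0,\hat v^1,\dots,\hat v^m,v^m).
\]
Indeed, insert $\hat v^0$ after $v^0$. Then, for $k=1,\dots,m-1$ in turn, insert $\hat v^k$ after $v^k$ and delete $v^k$. Finally, insert $\hat v^m$ before $v^m$. The part from $\hat v^0$ to $\hat v^m$ lies in $V_i$, so by induction its homotopy class depends only on its ends.

\medskip\noindent
\textit{Case 2: both ends lie in $V_0$.}
In either walk, a maximal run of consecutive vertices outside $V_0$ lies in a single $V_i$. Together with the vertex before it and the vertex after it, the run forms a walk in $V_0\cup V_i$ with both ends in $V_0$. As $V_0$ is connected, Case~1 lets us replace this by a homotopic walk inside $V_0$. Once every run has been replaced, both walks lie in $V_0\subseteq V_0\cup V_1$, and Case~1 applies again.

\medskip\noindent
\textit{Case 3: the ends $a,b$ are arbitrary.}
Choose neighbours $a',b'\in V_0$ of $a,b$, by changing the entry $n$, if it occurs, to an unused point. Using $(a,c)\simeq(a,a,c)\simeq(a,a',a,c)$ and its mirror image, we get
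\[
(a,\dots,b)\simeq(a,a',a,\dots,b,b',b).
\]
By Case~2, the homotopy class of the part from $a'$ to $b'$ depends only on its ends.
\end{proof}

This establishes \ref{P2} and \ref{P3}, and so the Main Theorem is proved.

\begin{runex}
The hexagon lies in $V_0$. Case~1, with $i=1$, pushes it onto the vertices $(4,1)$, $(4,2)$ and $(4,3)$. These are pairwise adjacent, so the hexagon contracts, and $\ol{e}\,(\ol{g}_1\ol{g}_2\ol{g}_3)^2=\ol{e}$ in $\IG(E)$.
\end{runex}

\section{Concluding remarks}

The proof shows where the bound $r\leq n-2$ comes from. One spare point is enough to connect the graph, and hence to realise every permutation of $\im e$. A second spare point keeps the graph connected after the point $n$ has been removed, which is what Case~2 requires. For $n=r+1$ and $r\geq 2$, the set $V_0$ consists of $r!$ mutually non-adjacent vertices and the argument breaks down. In that case $H_e$ is known to be free; see \cite[Section 1]{gr}.

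We never used the fact that the idempotents in a word are defined outside the tuple to which they are applied, and Lemma~\ref{product} holds for partial maps with the same proof. The argument therefore applies unchanged to the monoid of partial transformations of $[1,n]$, for $1\leq r\leq n-2$, a case first settled by Dolinka \cite{dolinka}.

\end{document}
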